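# Global and Inhomogeneous Stability of Accelerating Cosmological Models with Scalar Field in $f(R,\mathcal L_m)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the de Sitter states that $f(R,\mathcal L_m)$ gravity with $\mathcal L_m=\rho$ admits without a cosmological constant. Their stability has so far been examined locally, for particular functions, and within FLRW geometry. For $f=R/2+G(\mathcal L_m)$ with arbitrary $G$, we prove that every nondegenerate state attracts an explicit set of large initial data in all Bianchi types except IX. A scalar field with an exponential potential of any slope is allowed, and the convergence rates are exact. The exponential model connects a matter era to such a state precisely when its exponent is negative and $-4.09\ldots<\alpha<-1$. For general $f$ with invertible Hessian we obtain the stability criterion in closed form. We then remove all symmetry. The attracted solutions are nonlinearly stable and future geodesically complete under small real-analytic perturbations. Analyticity cannot be replaced by smoothness: the squared sound speed tends to $-1/2$ for all these functions, and there are smooth constrained data, arbitrarily close to the background, that have no smooth development.

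## I. Introduction

Scalar fields and modified gravity are the two usual ways of explaining cosmic acceleration without a cosmological constant. The $f(R,\mathcal L_m)$ gravity of Harko and Lobo [1] accommodates both. A nonlinear dependence on the matter Lagrangian can halt the dilution of matter, so that the Universe approaches de Sitter space at a finite density. The value of this mechanism depends on which initial conditions lead to that state.

Devi, Bhagat and Mishra [2] considered $f=R/2+\mathcal L_m+\alpha\mathcal L_me^{\mathcal L_m/\mathcal L_{m0}}$, with and without a scalar field. They used center manifolds to argue that a de Sitter point is locally stable within flat FLRW geometry. Navarro-Coydán et al. [3] found a de Sitter attractor with eigenvalue $-3/2$ for a power-law correction, and left inhomogeneous perturbations for future work. Azevedo and Páramos [4], using $\mathcal L_m=-\rho$, gave existence conditions for non-empty de Sitter phases with general $f$, without deciding their stability. Akarsu et al. [5] and Lacombe et al. [6] showed that $R/2+G(\mathcal L_m)$ is general relativity with a modified source.

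In general relativity, Wald [7] proved the cosmic no-hair theorem for Bianchi models, and Rendall [8] treated scalar potentials with a positive lower bound. Stability without symmetry was proved by Ringström [9] for scalar fields, and by Speck [10] and Liu and Wei [11] for fluids. Those fluid theorems require a real sound speed, so they do not apply here. Friedrich and Rendall [12] showed that the linearized Euler equations in flat spacetime are ill-posed when the squared sound speed is negative.

We improve the stability result of [2] in three steps.

1. Local stability becomes large-data attraction, for arbitrary $G$ and with shear and spatial curvature (Theorem 1).
2. Stability holds for the full nonlinear field equations, without symmetry, for analytic data (Theorem 2).
3. The corresponding statement for smooth data is false (Theorem 3).

Section II sets up the field equations, and Section III analyzes the FLRW dynamics. Sections IV and V add the scalar field and anisotropy. Section VI treats inhomogeneous perturbations, and Section VII concludes.

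## II. The $f(R,\mathcal L_m)$ gravity

We use signature $(-+++)$ and reduced Planck units, and take $f$ smooth. The field equations of the action $\int f\sqrt{-g}\,d^4x$ are [1]

$$
f_RR_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f_R-\tfrac12fg_{\mu\nu}=\tfrac12f_{\mathcal L}(T_{\mu\nu}-\mathcal L_mg_{\mu\nu}).\tag{1}
$$

As in [2,3], matter is dust, $T_{\mu\nu}=\rho u_\mu u_\nu$ with $\rho>0$, and $\mathcal L_m=\rho$. All our results concern Eq. (1) with this prescription.

Following the scalar-tensor representation in [13], put

$$
\Phi=2f_R,\qquad \lambda=f_{\mathcal L},\qquad U=\tfrac12\Phi R+\lambda\rho-f .
$$

Then $dU=\frac12R\,d\Phi+\rho\,d\lambda$, and Eq. (1) becomes

$$
\Phi\left(R_{\mu\nu}-\tfrac12Rg_{\mu\nu}\right)+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\Phi=S_{\mu\nu},\qquad S_{\mu\nu}=\lambda\rho\,u_\mu u_\nu-Ug_{\mu\nu}.\tag{2}
$$

The source has effective density $\rho_e=U+\lambda\rho$ and pressure $p_e=-U$.

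The divergence of the left side of (2) is $-\frac12R\nabla_\nu\Phi$. Hence $\nabla^\mu(\lambda\rho u_\mu u_\nu)=\rho\nabla_\nu\lambda$. Write $u(\cdot)=u^\mu\partial_\mu(\cdot)$ and introduce

$$
\xi=\sqrt\rho\,\lambda .
$$

Projecting along and orthogonally to $u$ gives

$$
2u(\xi)+\xi\nabla_\mu u^\mu=0,\qquad \lambda u^\mu\nabla_\mu u_\nu=\nabla_\nu\lambda+u_\nu u(\lambda).\tag{3}
$$

In a homogeneous model with comoving matter and mean scale factor $a$, it follows for every $f$ that

$$
\dot\xi=-\tfrac32H\xi,\qquad \xi\propto a^{-3/2}.\tag{4}
$$

We consider two classes of functions.

**Class A:** $f=R/2+G(\mathcal L_m)$. Here $\Phi=1$ and, with a prime for $d/d\rho$,

$$
\rho_e=2\rho G'-G,\qquad p_e=G-\rho G',\qquad \rho_e'=G'+2\rho G''=2\sqrt\rho\,\xi'.\tag{5}
$$

**Class B:** $f_R>0$ and $D=f_{RR}f_{\mathcal L\mathcal L}-f_{R\mathcal L}^2\neq0$. Here $(\Phi,\lambda)$ are local coordinates, with $R=2U_\Phi$ and $\rho=U_\lambda$. The trace of (2) is

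$$
3\Box\Phi=2\Phi U_\Phi+S,\qquad S=g^{\mu\nu}S_{\mu\nu}.\tag{6}
$$

In class A, $\lambda$ is likewise a local coordinate wherever $G''\ne0$. The squared sound speed at fixed $\Phi$ is

$$
c_s^2=\frac{\partial_\lambda p_e}{\partial_\lambda\rho_e}=-\frac1\kappa,\qquad \kappa=2+\frac{\lambda U_{\lambda\lambda}}{U_\lambda}.\tag{7}
$$

In class A this equals $-\rho G''/\rho_e'$.

## III. Dynamical system analysis in $f(R,\mathcal L_m)$ gravity

For flat FLRW spacetimes the Friedmann equation is $3\Phi H^2+3H\dot\Phi=\rho_e$. A *de Sitter state* is a solution with constant $H_*>0$ and $\rho_*>0$. By (4) and $R_*=12H_*^2$, these states are given by

$$
f_{\mathcal L}=0,\qquad Rf_R=2f .
$$

We call a state *nondegenerate* if it lies in class B, or in class A with $G''(\rho_*)\ne0$. Table I lists these states, with

$$
m^2=\frac13\left(\frac{f_Rf_{\mathcal L\mathcal L}}{D}-R\right)_{*}.\tag{8}
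$$

| Critical set | Location | Eigenvalues in $\ln a$ | Stability condition | $q$ | $\omega$ |
|---|---|---|---|---|---|
| $C_A$ | $G'=0,\ 3H^2=-G$ | $-\frac32$ | always stable | $-1$ | $-1$ |
| $C_B$ | $f_{\mathcal L}=0,\ Rf_R=2f$ | $-\frac32,\ -\frac32\pm\sqrt{\frac94-\frac{m^2}{H_*^2}}$ | $m^2>0$ | $-1$ | $-1$ |

*Table I. Nondegenerate de Sitter states.*

**Critical Set $C_A$.** Let $J$ be the largest open interval containing $\rho_*$ on which $\rho_e'\ne0$. By (5), both $\xi$ and $\rho_e$ are strictly monotone on $J$. If $\rho\in J$ and $H>0$ initially, then (4) moves $\xi$ monotonically toward zero. Thus $3H^2=\rho_e$ stays between its initial value and $3H_*^2$, so $a\to\infty$ and $\rho\to\rho_*$.

Conversely, an expanding solution with $\xi\neq0$ has $\xi'\dot\rho=\dot\xi\ne0$. It therefore never meets a zero of $\rho_e'$, and cannot enter $J$ from outside. The basin consists exactly of the expanding data with $\rho\in J$.

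**Critical Set $C_B$.** Near the state, $\xi=\lambda\sqrt{U_\lambda}$ can replace $\lambda$, and the Friedmann equation determines $H(\Phi,\dot\Phi,\xi)$. The autonomous system consists of (4) and

$$
\ddot\Phi+3H\dot\Phi=-\tfrac13\left(2\Phi U_\Phi-4U-\lambda\rho\right).
$$

Differentiating the Friedmann equation gives $(2\Phi H+\dot\Phi)(3\dot H+6H^2-U_\Phi)=0$, so the remaining relation $R=2U_\Phi$ holds near the state.

The Jacobian is block triangular. In cosmic time its eigenvalues are $-\frac32H_*$ and the roots of $X^2+3H_*X+\frac23(\Phi U_{\Phi\Phi}-U_\Phi)$. Inverting the Hessian of $f$ gives $U_{\Phi\Phi}=f_{\mathcal L\mathcal L}/(4D)$, so the constant term is $m^2$. The state is asymptotically stable if $m^2>0$ and unstable if $m^2<0$.

For $f_{R\mathcal L}=0$ this is the known $f(R)$ criterion [14]. For example, adding $\epsilon R^2$ with $\epsilon>0$ to a class A model with a state $C_A$ gives $m^2=1/(12\epsilon)$. This hyperbolic state persists under a small coupling $R\mathcal L_m$.

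We now apply the class A result to the model of [2].

**Proposition 1.** *Let $G=\rho+\alpha\rho e^{\rho/\mathcal L_{m0}}$. A de Sitter state exists if and only if $\mathcal L_{m0}<0$ and $\alpha<-1$. It is then unique and nondegenerate. The interval $J$ reaches the high-density matter era, $\rho\to\infty$, if and only if*

$$
-\beta_c<\alpha<-1,\qquad \beta_c=\frac{e^{(9+\sqrt{33})/4}}{4+\sqrt{33}}\approx4.094 .
$$

*In this range $J$ contains every density with $\rho_e>0$, so every expanding flat FLRW solution converges to the state.*

*Proof.* Put $y=\rho/\mathcal L_{m0}$. At a zero of $G'=1+\alpha(1+y)e^y$ we have $-G=-\rho y/(1+y)$, which is positive exactly for $-1<y<0$. On this interval $-\alpha=e^{-y}/(1+y)$ decreases from $\infty$ to $1$. This proves the existence and uniqueness claims.

With $\beta=-\alpha$ and $s=-y$, we have $\rho G''=\beta s(2-s)e^{-s}$, which is positive at $s_*\in(0,1)$. Also

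$$
\rho_e=\rho\left[1-\beta(1-2s)e^{-s}\right],\qquad p_e=-\beta\rho se^{-s},\qquad \rho_e'=1-\beta P(s),
$$

where $P=(1-5s+2s^2)e^{-s}$. As $s\to\infty$, $\rho_e/\rho\to1$ and $p_e/\rho_e\to0$, which is the matter era.

The function $P$ falls from $1$ to a negative minimum, rises to $1/\beta_c$ at $s_+=(9+\sqrt{33})/4$, and then falls to $0$. Let $s_1$ be the first root of $\beta P=1$. On $(0,s_1]$ we have $\rho_e<0$, so $s_*>s_1$. If $\beta<\beta_c$, then $J=\{s>s_1\}$. If $\beta\ge\beta_c$, then $\rho_e'$ vanishes in $(s_*,s_+]$ and $J$ is bounded. ∎

In the variables $x=\rho/3H^2$ and $y$, the state lies on the critical curve $y=-1/(1+x)$ of [2]. Each $\alpha$ selects one point of that curve, so the zero eigenvalue found there corresponds to changing the coupling. The endpoint $(0,-1)$ analyzed in [2] is reached only as $\alpha\to-\infty$. The transverse eigenvalue in [2] differs from $-3/2$ because the density equation of its reduced system has $G'+\rho G''$ in place of $G'+2\rho G''$.

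If the present density is $|\mathcal L_{m0}|$, then $q_0=\frac12-\frac{3\beta}{2(e+\beta)}$. Without the scalar field, a regular matter era therefore forces $q_0>-0.402$, which excludes the value $-0.65$ reported in [2].

The power-law model of [3] is $G=c_1\rho-c_2\rho^\nu$ with $c_1,c_2>0$. For $0<\nu<1$ it has a unique, nondegenerate state. Since $\rho\rho_e'=\nu\rho_e+(1-\nu)c_1\rho$, the interval $J$ again contains every density with $\rho_e>0$.

## IV. The $f(R,\mathcal L_m)$ gravity with scalar field

A minimally coupled canonical scalar field obeys $\Box\phi=dV/d\phi$. It adds

$$
\nabla_\mu\phi\nabla_\nu\phi-g_{\mu\nu}\left[\tfrac12(\nabla\phi)^2+V\right]
$$

to $S_{\mu\nu}$ in (2) and (6). This tensor is separately conserved, so (3) and (4) are unchanged.

Consider class A on a Bianchi spacetime, with $u$ normal to the homogeneous slices. Let $\sigma^2=\frac12\sigma_{ij}\sigma^{ij}$ be the shear scalar, and put

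$$
\Sigma=\sigma^2-\tfrac12{}^{(3)}\!R,\qquad \rho_\phi=\tfrac12\dot\phi^2+V .
$$

In every type except IX, ${}^{(3)}\!R\le0$ [7], so $\Sigma\ge\sigma^2$. The Friedmann and Raychaudhuri equations are

$$
3H^2=\rho_e+\rho_\phi+\Sigma,\qquad \dot H=-H^2-\tfrac23\sigma^2-\tfrac16(\rho_e+3p_e)-\tfrac13(\dot\phi^2-V).\tag{9}
$$

We also have $\dot\rho_e=-3H(\rho_e+p_e)$. The scalar equation and the derivative of the Friedmann equation then give

$$
\dot\rho_\phi=-3H\dot\phi^2,\qquad \dot\Sigma=-H(2\Sigma+4\sigma^2).\tag{10}
$$

## V. Dynamical system analysis with exponential potential

Let $V=V_0e^{-n\phi}$ with $V_0\ge0$ and $n\ne0$. The model without a scalar field is the case $V_0=\dot\phi=0$. We combine (4) with the monotonicity method of [7,8].

**Theorem 1.** *Let $f$ be in class A with a nondegenerate de Sitter state. Consider any such Bianchi solution, not of type IX, that initially has $H>0$, $\rho\in J$ and $\rho_e>0$. It exists for all later times, and*

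$$
\rho-\rho_*=O(a^{-3/2}),\quad \Sigma=O(a^{-2}),\quad \rho_\phi\to0,\quad H\to H_*,\quad q\to-1 .
$$

*If $V_0>0$, then in addition*

$$
tV\to\frac{3H_*}{n^2},\qquad t\dot\phi\to\frac1n,\qquad t(H-H_*)\to\frac1{2n^2}.
$$

*Proof.* While $H>0$, Eq. (4) keeps $\rho$ between its initial value and $\rho_*$. Hence

$$
3H^2\ge\rho_e\ge\min\{\rho_e(t_0),3H_*^2\}>0,
$$

so $H$ has a positive lower bound throughout. By (10), $\rho_\phi$ and $a^2\Sigma$ do not increase. Thus $H$, $\sigma$, $\dot\phi$ and $V$ are bounded.

The second fundamental form is therefore bounded. On finite time intervals, $\phi$ stays bounded and the spatial metric stays in a compact set of positive matrices. The solution extends to all later times, and $a$ grows at least exponentially. The rates for $\rho$ and $\Sigma$ follow.

By (10), $\int\dot\phi^2dt<\infty$. Since $\ddot\phi=-3H\dot\phi+nV$ is bounded, $\dot\phi\to0$. Hence $V$ tends to the limit $V_\infty$ of $\rho_\phi$, and $\ddot\phi\to nV_\infty$. This forces $V_\infty=0$. Now (9) gives $H\to H_*$ and $\dot H\to0$.

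If $V_0>0$, then

$$
\frac{d}{dt}\frac{\dot\phi}{V}=n-(3H-n\dot\phi)\frac{\dot\phi}{V},\qquad \frac{d}{dt}\frac1V=n\frac{\dot\phi}{V}.
$$

The first equation gives $\dot\phi/V\to n/(3H_*)$. The second gives $tV\to3H_*/n^2$, and therefore $t\dot\phi\to1/n$. Finally, $3(H^2-H_*^2)=V+o(1/t)$ gives the last limit. ∎

For the exponential model in the range of Proposition 1, and for the power-law model, $\rho\in J$ follows from $\rho_e>0$. No smallness is required of the shear, the curvature or the scalar field.

## VI. Stability analysis without symmetry

The spatial slices are now tori, $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. A bar denotes a flat FLRW background. Its scale factor $a$ is normalized arbitrarily, so the torus may have any size.

### A. Analytic perturbations

Let $f$ be real-analytic. Take a background on $[t_0,\infty)$ with $\bar\xi\ne0$, of either of two kinds:

- a class A solution of Theorem 1, with $V_0>0$ or with no scalar field;
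- a class B solution without scalar field that converges to a state with $m^2>0$, inside the neighborhood where $(\Phi,\xi)$ are coordinates.

In both cases $\rho$ is an analytic function of $(\Phi,\xi)$. Write

$$
g=-dt^2+a^2\gamma_{ij}dx^idx^j,\qquad u_i=aw_i,\qquad \xi=\bar\xi e^\psi,\qquad \phi=\bar\phi+\varphi .
$$

Omitting absent fields, collect the perturbations into $v=(v_1,v_2,v_3)$, where

$$
\begin{aligned}
v_1&=(\gamma-\delta,\ \psi),\qquad v_3=\varphi+\frac{\partial_t\varphi}{3H_*},\\
v_2&=\left(\partial_t\gamma,\ w,\ \Phi-\bar\Phi,\ \partial_t(\Phi-\bar\Phi),\ \partial_t\varphi,\ a^{-1}\partial_i\gamma,\ a^{-1}\partial_i\Phi,\ a^{-1}\partial_i\varphi\right).
\end{aligned}
$$

We use the norms $\|v\|_r=\sum_{\ell\in\mathbb Z^3}e^{r|\ell|}|\hat v(\ell)|$, where $\hat v$ denotes Fourier coefficients.

**Theorem 2.** *For each such background there are $r_0,\eta>0$ with the following property. All data that satisfy the constraints and $\|v(t_0)\|_{r_0}<\eta$ generate a spatially analytic solution on $[t_0,\infty)\times\mathbb T^3$, with $\|v(t)\|_1\le C\|v(t_0)\|_{r_0}$. Uniformly in space,*

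$$
K^i{}_j\to H_*\delta^i_j,\qquad \rho\to\rho_*,\qquad w\to0,\qquad V\to0,
$$

*where $K$ is the second fundamental form. The metric $\gamma$ converges, and the spacetime is future causally geodesically complete.*

The perturbations may carry vorticity. The proof uses a shrinking radius of analyticity, as in [15,16]. The total loss of radius is finite because $\int^\infty dt/a<\infty$.

*Proof.* **Step 1: first-order system.** Put $\theta=K^i{}_i$. We evolve the scalar equation, Eq. (6) in class B, and

$$
\begin{aligned}
&\partial_tK^i{}_j=-\theta K^i{}_j-{}^{(3)}\!R^i{}_j+\Phi^{-1}\left(S^i{}_j-\tfrac12S\delta^i_j+\nabla^i\nabla_j\Phi+\tfrac12\delta^i_j\Box\Phi\right),\\
&2u(\ln|\xi|)+\partial_tu^0+\theta u^0+{}^{(3)}\nabla_iu^i=0,\\
&u(u_i)=\tfrac12u^ju^k\partial_ig_{jk}+\partial_i\ln|\lambda|+u_i\,u(\ln|\lambda|).
\end{aligned}\tag{11}
$$

Here $u^0=(1+\gamma^{ij}w_iw_j)^{1/2}$ and $\ln|\lambda|=\ln|\xi|-\frac12\ln\rho$. In class B, $\Box\Phi$ is eliminated by (6).

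At $w=0$ the matrix multiplying $(\partial_t\psi,\partial_tw)$ is diagonal and invertible. Every spatial derivative carries a factor $a^{-1}$. The equations therefore take the form

$$
\partial_tv=F(b,v)+a^{-1}A^i(b,v)\partial_iv,\qquad F(b,0)=0.\tag{12}
$$

The parameter $b=(\bar H,\bar\xi,\bar\Phi,\dot{\bar\Phi},\dot{\bar\phi},\bar V)$ converges to a limit $b_*$. The functions $F$ and $A^i$ are analytic in $b$, and are holomorphic and uniformly bounded on a fixed polydisc in $v$.

**Step 2: structure of $F$.** The matrix $L=\partial F_2/\partial v_2$ at $(b_*,0)$ is block triangular. Its only off-diagonal couplings run from $\Phi$ and its derivatives into the equations for $w$ and $\partial_t\gamma$. The diagonal blocks are as follows.

| Variables | Eigenvalues |
|---|---|
| spatial gradients | $-H_*$ |
| $\Phi-\bar\Phi$ and its time derivative | roots of $X^2+3H_*X+m^2$ |
| $\partial_t\varphi$ | $-3H_*$ |
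| $w$ | $-\frac52H_*$ |
| trace-free part and trace of $\partial_t\gamma$ | $-3H_*$ and $-6H_*$ |

The entry for $w$ comes from $\partial_t(aw)=aw\,\partial_t\ln|\bar\lambda|$ and $\partial_t\ln|\bar\lambda|\to-\frac32H_*$. The last row comes from $-\theta K^i{}_j$. All real parts are negative. Choose an inner product with $\mathrm{Re}\langle Lv_2,v_2\rangle\le-2c|v_2|^2$, where $c>0$. If the scalar field is present, also take $2c\le n^2/(3H_*)$.

When $v_2=0$, we have $F_1=0$, and $F_2$ is sourced only by the changes in $\xi=\bar\xi e^\psi$ and $V=\bar Ve^{-n\varphi}$. The scalar equation reads

$$
\partial_t^2\varphi=-\theta\,\partial_t\varphi-(\theta-3\bar H)\dot{\bar\phi}+n\bar V(e^{-n\varphi}-1)+{}^{(3)}\!\Delta\varphi .
$$

In the equation for $v_3$, the term $-3H_*\partial_t\varphi$ cancels. With $d=|b-b_*|$, Taylor expansion gives

$$
\begin{aligned}
F_1&=O(|v_2|),\\
F_2&=Lv_2+O\big((|v|+d)|v_2|+|\bar\xi||v|+\bar V|v_3|\big),\\
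F_3&=-\frac{n^2\bar V}{3H_*}v_3+O\big((|v|+d)|v_2|+\bar V|v_3|^2\big).
\end{aligned}
$$

Each remainder is a sum of the indicated monomials times bounded holomorphic functions. Since $\|\cdot\|_r$ is an algebra norm, the same bounds hold in that norm for small $\|v\|_r$, uniformly in $r$.

**Step 3: Lyapunov estimate.** Project (12) and the data onto finitely many Fourier modes. This projection does not increase the norms. For a decreasing function $r(t)$, put $N_j=\|v_j\|_{r(t)}$ and $N=N_1+N_2+N_3$. Define $N_j^\sharp$ and $N^\sharp$ in the same way with an extra weight $|\ell|$. For small $N$ and almost every $t$,

$$
\begin{aligned}
\dot N_1&\le CN_2+Ca^{-1}N^\sharp+\dot rN_1^\sharp,\\
\dot N_2&\le-2cN_2+C(N+d)N_2+C|\bar\xi|N+C\bar VN_3+Ca^{-1}N^\sharp+\dot rN_2^\sharp,\\
\dot N_3&\le-2c\bar VN_3+C\bar VN_3^2+C(N+d)N_2+Ca^{-1}N^\sharp+\dot rN_3^\sharp .
\end{aligned}
$$

Set $B=1+2C/c$ and $E=N_1+BN_2+B^2N_3$. Since $d\to0$, there is a time $t_1$ after which, for small $E$, the damping absorbs all the terms proportional to $N_2$ and $\bar VN_3$. Before $t_1$ those terms are bounded by a multiple of $E$. Thus

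$$
\dot E\le-cN_2+C_1\left(|\bar\xi|+\mathbf 1_{t\le t_1}\right)E+\left(C_1a^{-1}+\dot r\right)N^\sharp .
$$

Choose $r(t)=1+C_1\int_t^\infty dt'/a$ and $r_0=r(t_0)$, so that the last term vanishes. The function $\bar\xi\propto a^{-3/2}$ is integrable. For small $\eta$, Gronwall's inequality and continuity give

$$
E(t)+c\int_{t_0}^tN_2\,dt'\le C_2E(t_0)\qquad\text{for all }t\ge t_0 .\tag{13}
$$

The constants do not depend on the truncation. The approximations are bounded in $\|\cdot\|_1$, and their time derivatives in $\|\cdot\|_{1/2}$. By the Arzelà–Ascoli theorem, a subsequence converges in $\|\cdot\|_{1/2}$, locally uniformly in time. The limit is a smooth solution of (12) and satisfies (13) by Fatou's lemma.

**Step 4: constraints.** The gradient variables remain gradients, because their equations are the spatial derivatives of the linear equations for $\partial_t\gamma$, $\partial_t\Phi$ and $\partial_t\varphi$.

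Let $\mathcal E_{\mu\nu}$ be the difference of the two sides of (2). In class B, Eq. (6) gives $\operatorname{tr}\mathcal E=\Phi(2U_\Phi-R)$. In both classes the matter equations then imply

$$
\nabla^\mu\mathcal E_{\mu\nu}=\tfrac12(\operatorname{tr}\mathcal E)\nabla_\nu\ln\Phi .
$$

The first line of (11) says $\mathcal E_{ij}=\frac12g_{ij}\operatorname{tr}\mathcal E$, that is, $\mathcal E_{ij}=g_{ij}\mathcal E_{00}$. Up to undifferentiated terms linear in $\mathcal E$, we obtain

$$
\partial_t\mathcal E_{00}=g^{ij}\partial_i\mathcal E_{0j},\qquad \partial_t\mathcal E_{0i}=\partial_i\mathcal E_{00}.
$$

This system is symmetric hyperbolic and has zero data. Hence $\mathcal E=0$, and (1) holds with the scalar source included.

**Step 5: asymptotics.** By (13), $\sup_x|v_2|$ is integrable in time. It is also Lipschitz, so it tends to zero. Equation (12) then shows that $\sup_x|\partial_tv_1|$ is integrable, so $v_1$ converges. Since $\psi$ and $\varphi$ are bounded, $\xi\to0$ and $V\to0$.

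At late times $K$ is positive definite. Along a causal geodesic with affine parameter $\tau$, we then have $d^2t/d\tau^2=-K_{ij}\frac{dx^i}{d\tau}\frac{dx^j}{d\tau}\le0$. Therefore $t\to\infty$ requires $\tau\to\infty$. ∎

### B. Smooth perturbations

Now let $f$ be smooth and in either class, and allow any smooth potential. Take a flat FLRW solution and a time at which

$$
\lambda_0\neq0,\qquad -\infty<c_s^2<0 .\tag{14}
$$

The subscript $0$ denotes background values at that time. In class A, (14) implies $G''\neq0$, so $U(\lambda)$ is defined locally.

To a Riemannian metric $h$ on $\mathbb T^3$ we associate the following data. The spatial metric is $h$, and $K_{ij}=H_0h_{ij}$. The velocity $u$ is the unit normal. The fields $\Phi,\phi$ and their normal derivatives keep their constant background values.

The momentum constraint holds identically. The Hamiltonian constraint is

$$
\rho_e(\Phi_0,\lambda)=\rho_e(\Phi_0,\lambda_0)+\tfrac12\Phi_0\,{}^{(3)}\!R[h].\tag{15}
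$$

Since $\partial_\lambda\rho_e=\rho\kappa>0$, this determines $\lambda$ near $\lambda_0$. Let $\mathcal U$ be the set of smooth $h$ in a sufficiently small $C^2$ ball about the background metric, with the $C^\infty$ topology. Every $h\in\mathcal U$ thus gives data satisfying the constraints.

**Theorem 3.** *Under (14), the set of $h\in\mathcal U$ whose data have a smooth future development, however short, is meagre. In particular, smooth constrained data without a smooth development accumulate at the FLRW data in $C^\infty$.*

The proof goes back to Hadamard's observation that elliptic regularity restricts Cauchy data; see [17] for nonlinear systems. Here the elliptic equation is coupled to the gravitational wave equations, and the restriction contradicts (15).

*Proof.* **Step 1: an elliptic equation.** Suppose a development exists, and let $W=d(\lambda^{-1}u_\mu dx^\mu)$. The second equation in (3) says $u^\mu W_{\mu\nu}=0$, so $W$ is Lie transported by $u$. The one-form $\lambda^{-1}u_\mu dx^\mu$ pulls back to zero on the initial slice. Hence $W$ vanishes there, and so it vanishes nearby. It follows that

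$$
u_\mu=-\lambda\,\partial_\mu\chi,\qquad \lambda^{-2}=-(\nabla\chi)^2,
$$

for a function $\chi$ that is zero on the initial slice.

The first equation in (3) becomes $\nabla_\mu(\rho\lambda^3\nabla^\mu\chi)=0$. Using $\nabla_\mu\lambda=\lambda^3\nabla^\nu\chi\,\nabla_\mu\nabla_\nu\chi$, we obtain

$$
\left[(g^{\mu\nu}+u^\mu u^\nu)+\kappa\,u^\mu u^\nu\right]\nabla_\mu\nabla_\nu\chi=-(\partial_\Phi\ln\rho)\,\nabla^\mu\Phi\nabla_\mu\chi .
$$

The bracket is positive definite because $\kappa>0$.

**Step 2: wave coordinates.** The Einstein tensor of $\tilde g=\Phi g$ equals

$$
\Phi^{-1}S_{\mu\nu}+\tfrac32\Phi^{-2}\left[\nabla_\mu\Phi\nabla_\nu\Phi-\tfrac12g_{\mu\nu}(\nabla\Phi)^2\right].
$$

Use wave coordinates for $\tilde g$, with unit lapse and zero shift on the initial slice $x^0=0$. With $Z=(\tilde g,\Phi,\phi)$, the equations have the form

$$
\tilde g^{\mu\nu}\partial_\mu\partial_\nu Z=\mathcal N(Z,\partial Z,\partial\chi),\qquad Q^{\mu\nu}(Z,\partial\chi)\,\partial_\mu\partial_\nu\chi=\mathcal B(Z,\partial Z,\partial\chi).\tag{16}
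$$

The initial values of $Z$ are smooth functions of $h$. Those of $\partial_0Z$ are smooth functions of $h$ and $\partial h$.

Let $\mathcal O$ be the open set of values $(Z,\partial\chi)$ such that $\tilde g^{00}<0$, $(\tilde g^{ij})$ is positive, $d\chi$ is timelike, and $(\Phi,\lambda)$ lies in the domain of $U$ with $\Phi,\rho,\kappa>0$. On $\mathcal O$ the coefficients are smooth and $Q$ is positive definite. Exhaust $\mathcal O$ by increasing compact sets $\mathcal K_M$.

Let $\mathcal U_M$ consist of those $h$ that have a development on $[0,1/M]\times\mathbb T^3$, in these coordinates, with values in $\mathcal K_M$ and $\|(Z,\chi)\|_{C^2}\le M$. Every $h$ with a smooth development lies in some $\mathcal U_M$, $M\in\mathbb N$.

**Step 3: gain of a derivative.** We claim that, for integers $k\ge3$,

$$
h\in\mathcal U_M,\quad\|h\|_{H^{k+1}}<\Lambda\quad\Longrightarrow\quad\|{}^{(3)}\!R[h]\|_{H^k}\le C(M,k,\Lambda).\tag{17}
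$$

We use the Moser inequalities [18]. For smooth $\mathcal F$ and $p$ with values in a fixed compact set, $\|\mathcal F(p)\|_{H^j}\le C(1+\|p\|_{H^j})$. For a multi-index with $1\le|I|\le j$,

$$
\|[\partial^I,p]\,p_1\|_{L^2}\le C\left(\|\partial p\|_{L^\infty}\|p_1\|_{H^{j-1}}+\|p\|_{H^j}\|p_1\|_{L^\infty}\right).
$$

Every $L^\infty$ norm needed below is controlled by $M$.

Put $\Omega_j=[0,(1+1/j)/(2M)]\times\mathbb T^3$. We prove by induction that

$$
\|Z\|_{H^j(\Omega_j)}+\|\chi\|_{H^{j+1}(\Omega_j)}\le C,\qquad 1\le j\le k+1 .\tag{18}
$$

The case $j=1$ is the $C^2$ bound. Assume (18) for some $j\le k$.

Divide the wave equation by $\tilde g^{00}$ and commute it with spatial derivatives. For $e=\|Z\|_{H^{j+1}(\mathbb T^3)}+\|\partial_0Z\|_{H^j(\mathbb T^3)}$, the energy inequality gives

$$
e(t)\le Ce(0)+C\int_0^t\left(1+e+\|\partial\chi\|_{H^j(\mathbb T^3)}\right)dt'.
$$

Here $e(0)$ is controlled by $\Lambda$, and the integral of the last term by (18). So $e$ is bounded. This controls all derivatives of $Z$ of order $j+1$ with at most one time derivative.

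For any spacetime multi-index with $|I|=j-1$, the Moser inequalities and (18) bound $\tilde g^{\mu\nu}\partial_\mu\partial_\nu\partial^IZ$ in $L^2(\Omega_j)$. Solving successively for the higher time derivatives bounds $Z$ in $H^{j+1}(\Omega_j)$.

It follows that $Q$ and $\mathcal B$ are bounded in $H^j(\Omega_j)$. Hence $Q^{\mu\nu}\partial_\mu\partial_\nu\partial^I\chi$ is bounded in $L^2(\Omega_j)$ for $|I|=j$. For a function $p$ vanishing at $x^0=0$, the boundary estimate for uniformly elliptic operators with Lipschitz coefficients [19] reads

$$
\|p\|_{H^2(\Omega_{j+1})}\le C\left(\|Q^{\mu\nu}\partial_\mu\partial_\nu p\|_{L^2(\Omega_j)}+\|p\|_{L^2(\Omega_j)}\right).
$$

Apply it to $p=\partial^I\chi$ with $I$ spatial. Since $Q^{00}$ has a positive lower bound, the remaining time derivatives again follow successively from the equation. This proves (18) for $j+1$.

The density $\rho_e$ is a smooth function of $(Z,\partial\chi)$, so it is bounded in $H^{k+1}(\Omega_{k+1})$. Its trace on the initial slice is bounded in $H^k$. Equation (15) now gives (17).

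**Step 4: Baire category.** By continuity, (17) also holds on the closure of $\mathcal U_M$. Suppose this closure has an interior point $h_*$. Then it contains all smooth metrics in some $H^{k+1}$ ball about $h_*$, with $k\ge3$. Put

$$
h_\ell=e^{2\vartheta_\ell}h_*,\qquad \vartheta_\ell=\epsilon\,\ell^{-k-1}\sin(\ell x^1),\qquad \ell\in\mathbb N .
$$

For small fixed $\epsilon>0$, every $h_\ell$ lies in that ball. However,

$$
{}^{(3)}\!R[h_\ell]=e^{-2\vartheta_\ell}\left({}^{(3)}\!R[h_*]-4\Delta_{h_*}\vartheta_\ell-2|d\vartheta_\ell|_{h_*}^2\right).
$$

The $H^k$ norm of the Laplacian term grows like $\ell$, while the other terms stay bounded. This contradicts (17).

Each $\mathcal U_M$ is therefore nowhere dense. Since $\mathcal U$ is open in a Fréchet space, the complement of their union is dense. ∎

**Corollary.** *Consider a flat FLRW solution with $\xi\ne0$.*

*(i) If it converges to a nondegenerate de Sitter state of either class, then $c_s^2\to-1/2$, and Theorem 3 applies at all late times.*

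*(ii) Let $f$ be any class A function with no cosmological constant, meaning $G(0^+)=0$. If $H>0$, $a\to\infty$ and $\rho_e$ has a positive limit, then Theorem 3 applies at arbitrarily late times.*

*Proof.* In (i), $\lambda\to0$ gives $\kappa\to2$ in (7). In (ii), $\dot\xi\neq0$ implies $\rho_e'\ne0$, and Eqs. (4) and (5) give

$$
\frac{d\ln\rho}{d\ln a}=-3(1+2c_s^2).
$$

If $c_s^2\ge0$ at all late times, then $\rho\to0$. Hence $\rho_e=2\sqrt\rho\,\xi-G\to0$, a contradiction. ∎

In the exponential model, $c_s^2<0$ for every $\rho\in J$ below $2|\mathcal L_{m0}|$, which includes the present density. In the power-law model, $c_s^2<0$ throughout $J$. With radiation omitted, this gives a negative answer to the question of gradient stability left open in [3].

## VII. Conclusion

The law $\sqrt\rho\,f_{\mathcal L}\propto a^{-3/2}$ governs the approach to a finite-density de Sitter state for every $f(R,\mathcal L_m)$ with $\mathcal L_m=\rho$. For $f=R/2+G(\mathcal L_m)$ it yields the exact FLRW basin and a large-data no-hair theorem with a scalar field. For general nondegenerate $f$ it yields the criterion $m^2>0$. It also fixes the range of couplings for which the exponential model evolves from matter domination to de Sitter expansion.

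These attractors remain nonlinearly stable under small analytic perturbations without symmetry. The same law forces $c_s^2\to-1/2$, and nearby smooth data may then fail to evolve at all. Within class A, no choice of $G$ with $G(0^+)=0$ supplies a positive limiting density while avoiding this failure.

Our results assume dust and the prescription $\mathcal L_m=\rho$. They do not cover other choices of the matter Lagrangian, and Theorem 2 does not cover class B with an additional scalar field. Whether such changes, or higher-derivative terms, can keep the attractor and restore a well-posed smooth evolution is left open.
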